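\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Euclidean solutions of the Bethe-Salpeter scattering equation\\ at arbitrary energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ladder Bethe-Salpeter scattering equation is known to take a closed Euclidean form at zero
energy. We construct an explicit deformation of Euclidean space on which it is a single Fredholm
equation, without residue terms or $i\epsilon$, at every energy and with any number of open
production channels. Except exactly at the thresholds, no denominator vanishes on this surface.
We deduce that, at all other energies, the on-shell amplitude is a quotient of two geometrically
convergent series whose terms are purely Euclidean.
\end{abstract}

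\section{Introduction}\label{intro}

The Bethe-Salpeter (BS) equation \cite{bs} gives a covariant description of two-body scattering.
We study it for two spinless particles of mass $m$ which exchange a boson of mass $\mu>0$.
In the center of mass frame the total momentum is $p=(M,\vec 0)$, with
$M=2E=2\sqrt{m^2+k_s^2}$. The initial and final relative momenta are
$k_{i,f}=(0,\vec k_{i,f})$, with $|\vec k_{i,f}|=k_s$. For a real or complex four-vector $q$ let
\[ D_a(q)=a^2+\vec q\cdot\vec q-q_0^2 . \]
In the ladder approximation the scattering amplitude obeys
\begin{equation}\label{BSE}
F(k)=\frac{\lambda}{D_\mu(k-k_i)+z}-i\lambda\int\frac{d^4k'}{(2\pi)^4}\,
\frac{F(k')}{[D_\mu(k-k')+z]\,[D_m(\frac p2+k')+z]\,[D_m(\frac p2-k')+z]},
\end{equation}
where $\lambda=16\pi m^2\alpha$ is the coupling and $z=-i\epsilon$.
Phase shifts and inelasticities follow from $f=F(k_f)$ in the limit $\epsilon\to0^+$.

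In that limit all the denominators of (\ref{BSE}) vanish somewhere in Minkowski space.
For bound states the Wick rotation $k_0=ik_4$ \cite{wick} removes these zeros.
For scattering states it meets three obstacles as the energy grows:
\begin{enumerate}
\item For $M>2m$, two poles of the propagators lie in the way of the rotation, and they pinch
the contour at $|\vec k'|=k_s$.
\item For $M>2m+\mu$, the kernel connecting the residues at these poles is itself singular.
\item For $M>2m+2\mu$, cuts of the unknown function $F$ also lie in the way \cite{pa}.
\end{enumerate}
Carbonell and Karmanov \cite{ck1,ck2} showed that the residues disappear at $k_s=0$, so that a
purely Euclidean equation gives the scattering length. For $k_s>0$ their Euclidean amplitude
stays coupled to a Minkowski one, through a singular equation.

Here we treat all $M>2m$. In Sec.~\ref{sec:eq} we construct a surface $\Gamma$ which coincides
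with Euclidean space at spatial momenta larger than $3k_s$ and which avoids the three obstacles
together. On $\Gamma$ one may set $\epsilon=0$ in (\ref{BSE}). The kernel is then bounded if
$M\ne2m+n\mu$ for all integers $n$, and it is still of Hilbert-Schmidt type at these thresholds.
In Sec.~\ref{sec:eucl} we use $\Gamma$ to prove that, away from the thresholds, $f$ is given by
geometrically convergent series built from the undeformed Euclidean equation.

\section{Scattering solutions at nonzero energy: previous approaches}\label{sec:prev}

Equation (\ref{BSE}) has been solved directly in Minkowski space, also in the inelastic region,
by an explicit treatment of its singularities \cite{ck3}. It has also been rewritten by means
of the Nakanishi representation \cite{fsv}. The following works are closer to ours.
\begin{itemize}
\item Schwartz and Zemach \cite{sz} performed the Wick rotation in coordinate space and obtained
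phase shifts below the first inelastic threshold.
\item Levine, Wright and Tjon \cite{lwt} entered the inelastic region with the coupled
Euclidean-Minkowski system used later in \cite{ck1,ck3}. This system is singular, and the
rotation on which it rests meets the third obstacle above $2m+2\mu$.
\item Saenger \cite{saenger} extended the Wick rotation to all energies by adding finite detours
in the complex $k_0$ plane. This keeps a single equation, but detours in $k_0$ alone cannot
remove a pinch of the $k_0$ contour.
\item Complex spatial momenta are an old remedy for such pinches, in the BS equation
\cite{tik} and in three-body equations \cite{hs,nuttall}. Lahiff and Afnan \cite{la} used them
in a pinch analysis which locates the thresholds $2m+n\mu$. For individual Feynman graphs there
are general deformation algorithms \cite{soper,capatti}.
\item Eichmann, Duarte, Pe\~na and Stadler \cite{eich} deformed the radial Euclidean variable and
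solved the scattering equation at complex energies, off the physical cut.
\end{itemize}
We borrow both the energy detour and the complex spatial momenta. The difficulty is that one
fixed surface must serve for every loop. It has to avoid the propagator poles, the poles of the
Born term with real external momenta, and the exchange pole for \emph{every pair} of its own
points. To our knowledge no such surface has been given above an arbitrary number of thresholds.
We obtain one by confining the detour to a double cone, whose slope is the velocity of the
particles, and by adding to it a ripple of period $\mu$.

\section{Deriving a nonsingular equation}\label{sec:eq}

Throughout this section $k_s>0$. We regard $z$ as a complex shift of the squared internal
masses, at fixed $p$, $k_i$ and $k_f$. The letters $c$ and $C$ denote positive constants.

\subsection{The equation on a complex surface}\label{sec:surf}

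By a \emph{surface} we mean a Lipschitz, piecewise smooth map
$u=(s,\vec x)\in\mathbb R^4\mapsto k(u)\in\mathbb C^4$ such that $k(u)-(is,\vec x)$ is bounded.
Euclidean space is $k(u)=(is,\vec x)$. Write $k=k(u)$, $k'=k(u')$,
$J=-i\det(\partial k/\partial u)$ and
\begin{gather*}
V(u,u')=\frac1{D_\mu(k-k')+z},\qquad V_{i,f}(u)=\frac1{D_\mu(k-k_{i,f})+z},\\
G(u)=\frac{J(u)}{(2\pi)^4\,[D_m(\frac p2+k)+z]\,[D_m(\frac p2-k)+z]}.
\end{gather*}
The BS equation on the surface and its on-shell value are
\begin{align}
F(u)&=\lambda V_i(u)+\lambda\int d^4u'\,V(u,u')\,G(u')\,F(u'),\label{EQ}\\
f&=\frac{\lambda}{D_\mu(k_f-k_i)+z}+\lambda\int d^4u\,V_f(u)\,G(u)\,F(u).\label{ON}
\end{align}
Put $U=u-u'$ for the denominator of $V$ and $U=u$ for the other ones. Each denominator $D$,
of mass $a$, satisfies
\begin{equation}\label{asy}
\big|D-a^2-|U|^2\big|\le C(1+|U|).
\end{equation}
We call the surface \emph{regular at $z$} if, for all the denominators and all $u,u'$,
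\begin{equation}\label{reg}
|D+z|\ge c\,(1+|U|^2).
\end{equation}
This is an open condition on $z$. By (\ref{asy}), it holds as soon as $\inf|D+z|>0$.

To solve (\ref{EQ}) it suffices to have positive majorants
\begin{equation}\label{maj}
|V|\le\Phi(u-u'),\quad |G|\le\Psi(u),\quad |V_{i,f}|\le\frac{C}{1+|u|^2},\qquad
\Phi\in L^{12/5}(\mathbb R^4),\quad\Psi\in L^{12/7}(\mathbb R^4).
\end{equation}
On a regular surface one takes $\Phi=C(1+|u|^2)^{-1}$ and $\Psi=C(1+|u|^2)^{-2}$.
Let $A$ be the operator with kernel $VG$ on ${\cal H}=L^2(\Psi\,d^4u)$. Young's inequality, with
$\frac7{12}+\frac56+\frac7{12}=2$, bounds its Hilbert-Schmidt norm:
\begin{equation}\label{HS}
\|A\|_{\rm HS}^2\le\iint d^4u\,d^4u'\,\Psi(u)\,\Phi^2(u-u')\,\Psi(u')
\le\|\Psi\|_{12/7}^2\,\|\Phi\|_{12/5}^2 .
\end{equation}
H\"older's inequality gives $V_{i,f}\in{\cal H}$, so the integral in (\ref{ON}) is a bounded
functional of $F$.

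We use the following standard facts (\cite{simon}, Chap.~9). For a Hilbert-Schmidt operator $A$,
the modified determinant $\Delta=\det_2(1-\lambda A)$ and the operator
$\Delta\,(1-\lambda A)^{-1}$ are entire in $\lambda$. They depend continuously and analytically
on $A$ in the Hilbert-Schmidt norm, and $1-\lambda A$ is invertible if and only if $\Delta\neq0$.
Hence, outside the discrete set of couplings where $\Delta=0$, Eq.~(\ref{EQ}) has a unique
solution in ${\cal H}$, and
\begin{equation}\label{ND}
f=N(\lambda,z)/\Delta(\lambda,z).
\end{equation}
Both $N$ and $\Delta$ are entire in $\lambda$, and analytic in $z$ wherever the surface is regular.
For small $\lambda$,
\[ f=\sum_{n\ge0}\lambda^{n+1}I_n,\qquad
\Delta=\exp\Big(-\sum_{n\ge2}\frac{\lambda^n}{n}\,{\rm Tr}A^n\Big). \]
Here $I_n$ is the $n$-loop ladder and ${\rm Tr}A^n$ is the integral of a closed chain of $n$
factors $VG$. These integrals converge absolutely by (\ref{HS}), and they determine $N$ and
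$\Delta$.

We now compare different surfaces. Join a given surface to Euclidean space by
$k_\theta(u)=\theta k(u)+(1-\theta)(is,\vec x)$, $0\le\theta\le1$. The estimate (\ref{asy}) holds
uniformly in this family, even when $k$ and $k'$ belong to different members. For $\re z\ge0$,
\[ \big|a^2+|U|^2+z\big|\ge(|U|^2+|z|)/\sqrt2 , \]
so (\ref{reg}) holds on the whole family when $|z|$ is large enough. In $I_n$ or ${\rm Tr}A^n$ we
may then move the loop momenta one at a time. In the momentum being moved, the integrand times
$d^4k$ is a holomorphic form of top degree, hence closed. In Stokes' theorem the boundary $|u|=L$
has volume $O(L^3)$ and the integrand there is $O(L^{-8})$, so the integral does not change.
Therefore:
\begin{quote}
(P1) \emph{For $\re z\ge0$ and $|z|$ large enough, the functions $N$ and $\Delta$ of any given
surface are those of Euclidean space.}
\end{quote}

Euclidean space is regular for $\re z>k_s^2$, since on it
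$\re D_m(\frac p2\pm k)=|u|^2-k_s^2$ and $D_\mu\ge\mu^2$. Next, let $t$ be the point of $[-E,E]$
nearest to $s$, let $y=s-t$, and consider the two surfaces $k=(\pm t+iy,\vec x)$.
With the upper sign this is Minkowski space, with the ends of the energy contour turned towards
$\pm i\infty$. The imaginary parts of its denominators are
\[ -2(t+E)y,\qquad -2(t-E)y,\qquad -2ty,\qquad -2(t-t')(y-y'), \]
and none of them is positive. This surface is thus regular for $\im z<0$. With the lower sign the
imaginary parts are nonnegative, and the surface is regular for $\im z>0$.

Each of these two half-planes meets $\re z>k_s^2$ in a quadrant. There the two determinations of
$N$ and $\Delta$ agree, by (P1) and the identity theorem. We obtain functions $N_F$ and $\Delta_F$
analytic in
\[ \Omega=\mathbb C\setminus(-\infty,k_s^2]. \]
The corresponding $I_n(-i\epsilon)$ are the usual Feynman integrals. Indeed the latter are
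analytic for $\im z<0$, as their parametric representation shows \cite{nak}, and they equal the
Wick-rotated integrals when $\re z>k_s^2$, where no pole obstructs the rotation.
So $N_F/\Delta_F$ at $z=-i\epsilon$ is the Fredholm solution of the Minkowski equation
(\ref{BSE}), that is, the sum of the Feynman ladders continued meromorphically in $\lambda$.
Using (P1) and the identity theorem once more, along the negative imaginary axis, we conclude:
\begin{quote}
(P2) \emph{If a surface is regular at $z=-i\epsilon$ for every $\epsilon>0$, then $N=N_F$ and
$\Delta=\Delta_F$ at all these points.}
\end{quote}
It remains to find such a surface on which $\epsilon$ can be set to zero.

\subsection{The integration surface}\label{sec:gamma}

Define
\begin{equation}\label{par}
v=\frac{k_s}E,\qquad \ell=\min\Big(m,\mu,\frac{k_s^2}m\Big),\qquad
R=k_s+\frac{m\ell}{2k_s},\qquad \eta=\frac{\ell}{4R}.
\end{equation}
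One has $\ell\le k_s$, $R\le\frac32k_s$ and $\ell E\le\ell k_s+\ell m\le2mk_s$.
Hence $\eta\le\frac14$ and $\eta\le m/2E$. Since $v^2+m^2/E^2=1$, it follows that
\begin{equation}\label{par2}
v^2<1-\eta^2,\qquad vR=vk_s+\frac{m\ell}{2E}<E .
\end{equation}
With $r=|\vec x|$ and $(\cdot)_+$ the positive part, put
\[ w(r)=v\,(R-r)_+,\qquad \rho(r)=\min\big(r,(2R-r)_+\big). \]
From now on $t$ is the point of $[-w(r),w(r)]$ nearest to $s$, and $y=s-t$. Thus $|t|<E$, and
\begin{equation}\label{clamp}
y>0\ \Rightarrow\ t=w(r),\qquad\qquad y<0\ \Rightarrow\ t=-w(r).
\end{equation}
The surface $\Gamma$ is
\begin{equation}\label{Gamma}
k_0=t+i\,[\,y+h(t)\,],\qquad \vec k=[\,r-i\eta\rho(r)\,]\,\frac{\vec x}{r},
\end{equation}
where the ripple $h$ is
\begin{equation}\label{h}
h(t)=\frac{\eta\mu\sigma}{4\pi}\left[\frac{\sigma\,t}{M-2m}-\sin\frac{2\pi t}{\mu}\right],
\qquad \sigma=\sin\frac{\pi(M-2m)}{\mu}.
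\end{equation}
At fixed $\vec x$ the energy contour rises vertically from $-w-i\infty$, follows the ripple from
$\re k_0=-w$ to $\re k_0=w$, and rises again to $w+i\infty$. For $r\ge2R$ the surface is exactly
Euclidean. It is odd, $k(-u)=-k(u)$. The vector $\im\vec k$ has length at most
$\eta R=\ell/4$. It has Lipschitz constant $\eta$ as a function of $\vec x$, because
$|\rho'|\le1$ and $\rho\le r$, and it equals $-\eta\vec x$ for $r\le R$.

The number $\sigma$ vanishes exactly at the thresholds $M=2m+n\mu$. At any other energy,
\begin{equation}\label{hprop}
h(t+\mu)>h(t),\qquad h(E-m)=-\frac{\eta\mu\sigma^2}{8\pi}<0,\qquad h'(t)\ge-\frac\eta2 .
\end{equation}
At $\vec x=0$ the spatial deformation has no effect. There the first inequality takes the contour
past the exchange pole and the second takes it past the propagator poles. For an odd function the
two are incompatible if $M-2m=n\mu$, since the first then gives $h(E-m)>h(m-E)=-h(E-m)$.
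This is how the thresholds enter the construction.

\subsection{Absence of singularities}\label{sec:abs}

For the momentum $q$ of a line, write $q_0=T+iH$, $X=|\re\vec q\,|$ and $B=|\im\vec q\,|$. Then
\begin{equation}\label{ReD}
\re D_a(q)=a^2+X^2-B^2+H^2-T^2 .
\end{equation}
We first locate the points of $\Gamma$ where $\re D\le\gamma$, with $\gamma=\ell^2/16$. This step
uses only that $h$ is odd, continuous and bounded on $[-E,E]$. If $\re D\le\gamma$ and
$B\le\ell/4$, then (\ref{ReD}) and the Cauchy-Schwarz inequality give
\begin{equation}\label{CS}
|T|\ge\sqrt{X^2+a^2-\ell^2/8}\;\ge\;vX+\frac mE\sqrt{a^2-\ell^2/8}\;>\;
vX+\frac mE\Big(a-\frac\ell2\Big).
\end{equation}

{\it (i) Born terms}, $q=k-k_{i,f}$. Here $T=t$ and $X\ge|k_s-r|$. By (\ref{par2}),
$|T|\le w(r)\le vX+m\ell/2E$. Since $\mu\ge\ell$, this excludes (\ref{CS}).
Hence $\re D_\mu(k-k_{i,f})>\gamma$ everywhere on $\Gamma$.

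{\it (ii) Propagators}. As $\Gamma$ is odd, it is enough to take $q=\frac p2-k$.
Here $T=E-t>0$ and $X=r$. If $\re D\le\gamma$, Eq.~(\ref{CS}) gives
\[ t<E-\frac{m^2}E+\frac{m\ell}{2E}-vr=v(R-r). \]
For $r\ge R$ we have $t=0$, and this is impossible. So $r<R$ and $t<w(r)$, and (\ref{clamp})
gives $y\le0$.

{\it (iii) Kernel}, $q=k-k'$. By symmetry we may assume $T=t-t'\ge0$.
Here $X=|\vec x-\vec x'|$ and $B\le\eta X$. If $\re D\le\gamma$, then (\ref{ReD}) and
(\ref{par2}) give $T>vX\ge|w(r)-w(r')|$. Consequently
\[ t=t'+T>-w(r),\qquad t'=t-T<w(r'). \]
These inequalities force $w(r)>0$ and $w(r')>0$, that is $r,r'<R$. By (\ref{clamp}) they also give
$y\ge0\ge y'$.

The last two cases have the same structure. Write $H=Y+\chi$, where
\[ Y=-y,\quad\chi=-h(t)\quad\mbox{in {\it(ii)}},\qquad\qquad
Y=y-y',\quad\chi=h(t)-h(t')\quad\mbox{in {\it(iii)}}. \]
Wherever $\re D\le\gamma$ we have found $\im\vec q=-\eta\re\vec q$ and $Y\ge0$. Since
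$\gamma<a^2$, at these points
\begin{equation}\label{form}
\re D=a^2+(1-\eta^2)X^2+H^2-T^2,\qquad \im D=-2(\eta X^2+TH),\qquad Y\ge0,\qquad |H|<T<2E .
\end{equation}
In particular $Y$ is bounded there. So are $y$ and $y'$ separately, since they have opposite
signs in {\it(iii)}. The set of points $u$, or of pairs $(u,u')$, where $\re D\le\gamma$ is
therefore compact.

Now let $M\neq2m+n\mu$, and suppose that $\re D=0$ at some point. We show that $\im D<0$ there.
By (\ref{form}), $T\ge a$. Decompose
\begin{align*}
\chi&=[h(E-m)-h(t)]-h(E-m)&&\mbox{in {\it(ii)}},\\
\chi&=[h(t)-h(t'+\mu)]+[h(t'+\mu)-h(t')]&&\mbox{in {\it(iii)}}.
\end{align*}
In both lines the first bracket is the increment of $h$ over an interval of length $T-a$, and the
remaining term is positive by (\ref{hprop}). Thus
\[ H\ge\chi>-\frac\eta2\,(T-a). \]
If $H>0$, then $\im D<0$ by (\ref{form}). If $H\le0$, we use $T^2-a^2\le X^2+H^2$ and $|H|<T$:
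\[ T|H|<\frac\eta2\,T(T-a)\le\frac\eta2\,(T^2-a^2)\le\frac\eta2\,X^2+\frac12\,T|H| . \]
Hence $T|H|<\eta X^2$, and again $\im D<0$.

So no denominator takes a value on the closed half-line $i[0,\infty)$. Its distance from this
half-line has a positive minimum on the compact set where $\re D\le\gamma$, and exceeds $\gamma$
elsewhere. Together with (\ref{asy}) this gives
\begin{equation}\label{main}
|D-i\epsilon|\ge c\,(1+|U|^2)\qquad\mbox{on $\Gamma$, for all }\epsilon\ge0 .
\end{equation}
Property (P2) applies, and $N$ and $\Delta$ are analytic in a disc around $z=0$.
A solution in ${\cal H}$ is bounded and continuous, as one sees from (\ref{EQ}) with the
Cauchy-Schwarz inequality and dominated convergence. We have proved:

\begin{quote}
{\bf Result 1.} \emph{Let $M>2m$ and $M\ne2m+n\mu$. On the surface (\ref{Gamma}),
Eq.~(\ref{EQ}) with $z=0$ obeys the same bounds as the Euclidean bound state equation,
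\[ |V|\le\frac{C}{1+|u-u'|^2},\qquad |V_{i,f}|\le\frac C{1+|u|^2},\qquad
|G|\le\frac C{(1+|u|^2)^2}. \]
For every $\lambda$ outside the discrete set $\Delta(\lambda,0)=0$ it has a unique solution in
${\cal H}$, which is bounded and continuous. The limit $\epsilon\to0^+$ of the on-shell Minkowski
amplitude then exists at every scattering angle, and equals (\ref{ON}) with $z=0$.}
\end{quote}

The same surface serves for neighboring energies. If $E$ is replaced by a nearby complex $E'$ in
$p$ and $k_{i,f}$, with $\Gamma$ kept fixed, the denominators change by at most
$C|E'-E|(1+|U|)$. The bound (\ref{main}) survives, and (P2) applies for real $E'$.
Near every non-threshold energy the physical amplitude is therefore a quotient of two functions
holomorphic in $(\lambda,M)$. So the sum of all the ladders has no branch point at real $M>2m$
other than the thresholds identified in \cite{la}. Equation (\ref{EQ}) continues it some distance
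into the unphysical sheet attached to each interval between them.

Since $\Gamma$ is rotationally invariant, the partial waves decouple. Write
$F=16\pi\sum_L(2L+1)F_LP_L$, as in \cite{ck2}, and $\kappa=r-i\eta\rho(r)$. Then
\begin{equation}\label{PW}
F_L(s,r)=\alpha m^2\,W_L(k_0,\kappa;0,k_s)+\frac{4\alpha m^2}{i\pi^2}
\int_0^\infty\! dr'\,\kappa'^2\frac{d\kappa'}{dr'}\int_{-\infty}^{\infty}\! ds'\,
\frac{\partial k_0'}{\partial s'}\,
\frac{W_L(k_0,\kappa;k_0',\kappa')\,F_L(s',r')}{D_m(\frac p2+k')\,D_m(\frac p2-k')},
\end{equation}
with
\[ W_L(k_0,\kappa;k_0',\kappa')=\frac12\int_{-1}^1
\frac{P_L(\zeta)\,d\zeta}{\mu^2+\kappa^2+\kappa'^2-2\kappa\kappa'\zeta-(k_0-k_0')^2}. \]
By (\ref{main}) the last denominator runs over a segment which avoids the origin. For the S-wave
this gives
\[ W_0=\frac1{4\kappa\kappa'}\,
\log\frac{\mu^2+(\kappa+\kappa')^2-(k_0-k_0')^2}{\mu^2+(\kappa-\kappa')^2-(k_0-k_0')^2}, \]
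with the principal branch of the logarithm. The on-shell value $F_L^{\rm on}$ is the right-hand
side of (\ref{PW}) at $(k_0,\kappa)=(0,k_s)$, and the complex phase shift is given by
$e^{2i\delta_L}=1+2ivF_L^{\rm on}$. As $k_s\to0$ the deformed region $r<2R\le3k_s$ shrinks away.
On the Euclidean space that remains, (\ref{PW}) with $L=0$ and $k_s=0$ is the equation of
\cite{ck1,ck2}.

\subsection{The case of threshold energies}\label{sec:thr}

At a threshold the ripple (\ref{h}) vanishes. Let us consider, for any $M>2m$, the surface
$\Gamma_0$ given by (\ref{Gamma}) with $h=0$. The statements {\it(i)--(iii)} and (\ref{form})
hold with $H=Y\ge0$. At each point either $\re D>\gamma$ or $\im D\le0$, so
$|D-i\epsilon|\ge\min(\gamma,\epsilon)$ and (P2) applies. The denominators can now vanish at
$\epsilon=0$, and we need a bound uniform in $\epsilon$.

Let $S=T+Y$. This is $E-s$ in case {\it(ii)} and $s-s'$ in case {\it(iii)}.
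Where $\re D\le\gamma$, Eq.~(\ref{form}) gives
$a^2-S^2=\re D-(1-\eta^2)X^2-2Y^2-2TY$ with $0\le Y<T$. Hence
\[ |a^2-S^2|+X^2\le|\re D|+2X^2+4TY\le|\re D|+\frac{|\im D|}{\eta}
\le\Big(1+\frac1\eta\Big)|D-i\epsilon| . \]
Where $\re D>\gamma$, we use (\ref{ReD}) with $B\le\eta X$ and $|T|<2E$:
\[ |a^2-S^2|+X^2\le a^2+2T^2+2Y^2+X^2\le2\re D+4T^2
\le\Big(2+\frac{16E^2}\gamma\Big)|D-i\epsilon| . \]
For all $\epsilon\ge0$ we may therefore take
\[ \Phi=C\varphi_\mu(s,\vec x),\qquad
\Psi=C\varphi_m(E-s,\vec x)\,\varphi_m(E+s,\vec x),\qquad
\varphi_a(s,\vec x)=\frac1{|a^2-s^2|+r^2}. \]
The integral of $\varphi_a^{12/5}$ over $\vec x$ is proportional to $|a^2-s^2|^{-9/10}$, which is
integrable in $s$. Thus $\|\varphi_a\|_{12/5}=Ca^{-1/3}$. The singular points of the two factors
of $\Psi$ lie at $\vec x=0$, $s=E\pm m$ and $s=-E\pm m$. They are distinct because $E>m$.
So $\Psi$ is locally in $L^{12/5}$, and as it decreases like $|u|^{-4}$ it belongs to $L^{12/7}$.
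The Born terms are controlled by {\it(i)} and (\ref{asy}).

The bounds (\ref{maj}) thus hold uniformly in $\epsilon$. By dominated convergence,
$A(-i\epsilon)\to A(0)$ in the Hilbert-Schmidt norm. The Born term and the functional in
(\ref{ON}) converge in norm as well. Hence $N$ and $\Delta$ converge, and we obtain:

\begin{quote}
{\bf Result 2.} \emph{For every $M>2m$, thresholds included, Eq.~(\ref{EQ}) on $\Gamma_0$ with
$z=0$ has a Hilbert-Schmidt kernel. For $\lambda$ outside a discrete set it has a unique solution
in ${\cal H}$, and (\ref{ON}) is the limit $\epsilon\to0^+$ of the on-shell Minkowski amplitude.}
\end{quote}

The constants in this subsection and in Sec.~\ref{sec:surf} can be kept unchanged if the exchanged
mass is raised to any $a\ge\mu$ at fixed $\Gamma_0$, because $\re D_a\ge\re D_\mu$.
Result 2 therefore also holds for the kernel $\int d\nu(a)/(D_a+z)$, where $\nu$ is any finite
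signed measure on $[\mu,\infty)$. One takes $\Phi=C\int d|\nu|(a)\,\varphi_a$, which is in
$L^{12/5}$ by Minkowski's inequality. This covers several bosons, Pauli-Villars terms, and a dressed
boson propagator of finite spectral weight.

\section{Deriving a purely Euclidean solution}\label{sec:eucl}

We now show that the deformed surface can be removed from the final formula.
For real $z>k_s^2$, Eq.~(\ref{EQ}) in Euclidean space reads
\begin{equation}\label{EU}
F_E(u)=\frac\lambda{|u-u_i|^2+\mu^2+z}+\lambda\int\frac{d^4u'}{(2\pi)^4}\,
\frac{F_E(u')}{(|u-u'|^2+\mu^2+z)\,(s'^2+a_-^2)\,(s'^2+a_+^2)},
\end{equation}
where $u_i=(0,\vec k_i)$ and $a_\pm=\sqrt{m^2+z+r'^2}\pm E$. This equation is real and has no
residue term. With the increased internal masses, $M$ lies below the two-particle threshold.
Its Fredholm numerator and determinant are $N_F(\lambda,z)$ and $\Delta_F(\lambda,z)$.

We expand them around $z=2k_s^2$ in the variable $\xi$ defined by
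\begin{equation}\label{map}
z(\xi)=\frac{-4ik_s^2\,(1-\xi)}{[1-i(1-\xi)]^2},\qquad z(0)=2k_s^2,\qquad z(1)=0,
\end{equation}
and write
\begin{equation}\label{ser}
N_F(\lambda,z(\xi))=\sum_{j\ge0}N_j\,\xi^j,\qquad
\Delta_F(\lambda,z(\xi))=\sum_{j\ge0}\Delta_j\,\xi^j .
\end{equation}
By the chain rule, $N_j$ and $\Delta_j$ are finite linear combinations of the $z$-derivatives of
order at most $j$ at $z=2k_s^2$. They are determined by (\ref{EU}) alone.

To find the radius of convergence, note that $z=k_s^2+\omega^2$ maps the half-plane
$\re\omega>0$ onto $\Omega$, and that (\ref{map}) corresponds to
\[ \frac{k_s}{\omega+ik_s}=\frac12\Big(\frac1{1-\xi}-i\Big). \]
For $|\xi|\le1$, $\xi\neq1$, the real part of the right-hand side is at least $\frac14$.
Then $\re\omega>0$, so $z(\xi)\in\Omega$ and the functions (\ref{ser}) are analytic at $\xi$.

At $\xi=1$ we have $\omega=-ik_s$, so the nearby points of the unit disc are mapped into
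$\im z<0$. If $M$ is not a threshold, the functions $N$ and $\Delta$ of the surface $\Gamma$ are
analytic in a disc around $z=0$. By (P2) and the identity theorem they equal $N_F$ and $\Delta_F$
in the lower half of that disc. The functions (\ref{ser}) therefore continue analytically through
$\xi=1$ too. Being analytic on a neighborhood of the closed unit disc, they have a radius of
convergence larger than one. The neighborhood depends neither on $\lambda$ nor on the scattering
angle. Cauchy's inequalities now give:

\begin{quote}
{\bf Result 3.} \emph{Let $M>2m$ and $M\ne2m+n\mu$. There is $\xi_0>1$, depending only on $M$, $m$
and $\mu$, such that $|N_j|+|\Delta_j|\le C(\lambda)\,\xi_0^{-j}$ for every $\lambda$.
For all the couplings allowed in Result 1, the physical amplitude is
\begin{equation}\label{final}
f=\frac{N_0+N_1+\dots+N_n}{\Delta_0+\Delta_1+\dots+\Delta_n}+O(\xi_0^{-n}),\qquad n\to\infty .
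\end{equation}}
\end{quote}

At $k_s=0$ the map (\ref{map}) is identically zero. Only $N_0/\Delta_0$ is left in (\ref{final}),
and this is the zero energy formula of \cite{ck1,ck2}.

The determinants can be avoided when $\Delta_F$ has no zero for $|\xi|\le1$. This is so for small
enough $|\lambda|$, since $\Delta_F\to1$ uniformly on the disc as $\lambda\to0$. Expanding the
operator, the Born term and the solution of (\ref{EU}) in powers of $\xi$ gives
\[ (1-\lambda A_0)F_j=\lambda V_{i,j}+\lambda\sum_{l=1}^jA_lF_{j-l}. \]
These are Euclidean equations which all share one real, nonsingular kernel. Through (\ref{ON})
they give the Taylor coefficients $f_j$ of the on-shell amplitude, and $f=\sum_jf_j$ converges
geometrically.

Continuation from below threshold was proposed as a numerical method by Schlessinger and Schwartz
\cite{ss}, and applied to the BS equation by Haymaker \cite{hay}. Conformal variables are also a
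classical tool \cite{cf}. What Result 3 adds is a proof of geometric convergence on the physical
cut itself, above any number of production thresholds and without a weak coupling assumption.
There is no conflict with the Maiani-Testa theorem \cite{mt}, which concerns the large time
behavior of Euclidean correlators, whereas (\ref{final}) is an analytic continuation.
Approximation formulae valid in a general massive field theory are given in \cite{pt}.
Ours is specific to the ladder equation, and we make no claim about its stability against the
noise of lattice data.

\section{Conclusion}\label{concl}

At every energy above $2m$, the on-shell ladder Bethe-Salpeter amplitude follows from one closed
Fredholm equation on an explicit deformation of Euclidean space. The only couplings excluded are
the zeros of its determinant. Away from the thresholds $2m+n\mu$ this equation obeys the same
bounds as the bound state one, and at the thresholds its kernel is still of Hilbert-Schmidt type.

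Away from the thresholds, phase shifts and inelasticities are also given by geometrically
convergent series of purely Euclidean quantities. The Euclidean formula of Carbonell and Karmanov
for the scattering length is the case in which these series stop at the first term.

These results are analytical, and no numerical test is reported. The constants in our bounds are
not uniform in the energy. The derivation assumes free constituent propagators and boson exchange
kernels. It does not cover crossed ladders, nor the off-shell amplitude at arbitrary Minkowski
momenta.

\end{document}
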